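\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{trm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newcommand{\Sph}{\mathbb{S}^2}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\len}{length}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Sing}{\mathrm{Sing}}

\begin{document}
\begin{center}
\Large Limits of Riemannian 2-manifolds with bounded total absolute curvature via short loops
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Dott's description of the Gromov-Hausdorff limits of closed Riemannian 2-manifolds with fixed topology, bounded total absolute curvature and no small non-contractible loops. The manifolds are cut along short, almost geodesic loops until the limit has no cut point, and conformal parametrizations then converge to a homeomorphism. The argument also yields the topological part of the description, and it obtains the curvature inequality from an identity.
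\end{abstract}

\section{Introduction}
Uniform limits of Riemannian 2-manifolds with bounded total absolute curvature are Alexandrov's \emph{surfaces with bounded curvature} \cite{AZ67,Res93}. A Gromov-Hausdorff limit of such manifolds need not be a surface, since necks may pinch and whole regions may collapse to arcs. The problem is to describe the spaces that arise.

Throughout, closed surfaces are connected and Riemannian metrics are smooth. For a closed surface $S$ and $C>0$, let $\mathcal{R}(S,C)$ consist of the Riemannian 2-manifolds homeomorphic to $S$ with $\int|K|\,dA\le C$. A sequence $R_n$ is \emph{uniformly semi-locally 1-connected} if, for some $\varepsilon>0$ independent of $n$, all loops in $R_n$ of diameter at most $\varepsilon$ are contractible.

According to \cite{Dot25}, the spherical case goes back to results that Burago stated without proof \cite{Bur65}. Shioya determined the topology of the limits \cite{Shi99}, and Dott did so without a curvature bound \cite{Dot24}. The geometry of the limits was described by Dott in \cite{Dot25}. Our aim is a simpler proof of the main theorem of that paper.

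Let $X$ be a compact length space. A subset is \emph{cyclicly connected} if any two of its points lie on a simple closed curve within it. The maximal such sets with more than one point are the \emph{maximal cyclic subsets}. The number of components of $X\setminus\{p\}$ is denoted by $\ind_X(p)$, and $\Cut_X$ is the set of \emph{cut points}, where $\ind_X(p)\ge2$. An \emph{endpoint} is a point having arbitrarily small open neighborhoods with exactly one boundary point. Cut points and endpoints together form the set $\Sing_X$.

\begin{trm}[Shioya, Dott]\label{trm_top}
Let $X$ be the Gromov-Hausdorff limit of a uniformly semi-locally 1-connected sequence in $\mathcal{R}(S,C)$.
\begin{itemize}
\item[1)] If $S\cong\Sph$, every maximal cyclic subset of $X$ is a 2-sphere.
\item[2)] Otherwise exactly one of them is homeomorphic to $S$, and the rest are 2-spheres.
\item[3)] Each of them contains finitely many cut points of $X$, and all but finitely many contain at most two.
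\item[4)] $\sum_{p\in X}\max\{\ind_X(p)-2,0\}\le C/2\pi$.
\end{itemize}
\end{trm}

A surface $T$ with bounded curvature carries a signed \emph{curvature measure} $\omega_T$, which equals $K\,dA$ in the Riemannian case. Its \emph{total angle} at $p$ is $\theta_T(p)=2\pi-\omega_T(\{p\})$. In the sums below, $T$ runs through the maximal cyclic subsets of $X$. The main theorem of \cite{Dot25} reads as follows.

\begin{trm}[Dott]\label{trm_main}
Let the compact length space $X$ be the Gromov-Hausdorff limit of a uniformly semi-locally 1-connected sequence in $\mathcal{R}(S,C)$.
\begin{itemize}
\item[1)] The conclusions of Theorem \ref{trm_top} hold.
\item[2)] Each maximal cyclic subset of $X$ is a closed surface with bounded curvature.
\item[3)] We have
\[
\sum_T|\omega_T|(T\setminus\Cut_X)+\sum_{p\in\Sing_X}2\pi\,|\ind_X(p)-2|+\sum_{p\in\Cut_X}\sum_{T\ni p}\theta_T(p)\le C.
\]
\end{itemize}
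\end{trm}

We prove all three parts, without assuming Theorem \ref{trm_top}. The inequality comes from an identity. If $X$ is not a point and $\omega$ is a weak limit on $X$ of the \emph{signed} curvature measures of the sequence, then
\begin{equation}\label{eq_identity}
\omega=\omega_T\ \text{ on }T\setminus\Cut_X,\qquad
\omega(\{p\})=2\pi\bigl(2-\ind_X(p)\bigr)-\sum_{T\ni p}\theta_T(p)\ \text{ for all }p\in X.
\end{equation}
Part 3) then follows from $|\omega|(X)\le C$.

The proof has two ingredients. First, near a cut point of $X$ a one-line minimization problem produces short, almost geodesic loops. Cutting along them and attaching caps splits the sequence into two sequences of the same kind. Second, if the limit has no cut point, conformal parametrizations converge to a homeomorphism. Maximal cyclic subsets are isolated by the first step and identified by the second, and the Gauss-Bonnet theorem gives \eqref{eq_identity}.

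The proof in \cite{Dot25} starts from Theorem \ref{trm_top}. It uses Whyburn's results on limits of discs, Petersen's controlled homotopy equivalences and Jakobsche's $\alpha$-approximation theorem. It then needs a removable singularity theorem, Burago's theorem on the convergence of rotations of curves, and a separate analysis of collapsing cylinders. None of these is needed here. All our constructions take place on smooth surfaces. Apart from standard facts about those, we quote only two basic facts on cyclic elements and Alexandrov's theorem on uniform limits.

Several of the ideas have earlier sources. Caps along short loops appear in \cite[Section 2.2]{Dot25}, following Lytchak, and curves of small rotation in thin necks appear in \cite[Section 4.2]{Dot25}. Our penalty term is the device of Ekeland's variational principle \cite{Eke74}. The equicontinuity argument is the Courant-Lebesgue lemma; Ntalampekos and Romney use a closely related argument when the limit is already known to be a surface \cite{NR23}. Treating the conformal factor as a potential of the curvature is Reshetnyak's method \cite{Res93}, applied to convergence questions in \cite{CL22,Deb16,LST19}.

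\subsection{Organization}
Section \ref{sec_pre} collects the quoted results and fixes the notion of approximation. The cutting construction occupies Section \ref{sec_cut}, and limits without cut points are treated in Section \ref{sec_uni}. The two are combined in Section \ref{sec_main}.

\section{Preliminaries}\label{sec_pre}
\subsection{Cyclic elements}
We say that $p$ \emph{separates} $a$ from $b$ in $X$ if $a$ and $b$ lie in different components of $X\setminus\{p\}$. We write $X=X_1\vee_pX_2$ if $X$ is the union of two closed sets that meet exactly in $p$ and both differ from $\{p\}$. Then $p$ is a cut point. Moreover, every connected subset of $X\setminus\{p\}$ and every cyclicly connected subset of $X$ lies in $X_1$ or in $X_2$.

\begin{trm}[{\cite[Chapter IV]{Why42}}]\label{trm_why}
Let $X$ be a compact, connected and locally connected metric space with more than one point.
\begin{itemize}
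\item[1)] Every point is a cut point, an endpoint or a point of a maximal cyclic subset.
\item[2)] Every maximal cyclic subset $T$ is closed, and each component of $X\setminus T$ has exactly one boundary point.
\end{itemize}
\end{trm}

If $V$ is a component of $X\setminus T$ with boundary point $p$, then $X=(V\cup\{p\})\vee_p(X\setminus V)$. Hence, for any two distinct maximal cyclic subsets $T,T'$, some point $p$ separates $T\setminus\{p\}$ from $T'\setminus\{p\}$. In particular, they can only meet in a cut point. An endpoint is not an interior point of an arc. In a compact length space it is therefore neither a cut point nor a point of a maximal cyclic subset.

\subsection{Curvature and area}
\begin{trm}[{\cite[pp.~88, 141, 240--241]{AZ67}; see also \cite[Section 2]{Tro22}}]\label{trm_alex}
Consider Riemannian metrics with uniformly bounded total absolute curvature on a closed surface $\Sigma$. Suppose their distance functions converge uniformly to a length metric $d$ that induces the topology of $\Sigma$. Then $(\Sigma,d)$ is a surface with bounded curvature, and the curvature measures converge weakly to its curvature measure.
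\end{trm}

We also recall that total angles are non-negative \cite{AZ67}.

For a closed Riemannian 2-manifold $R$ put $\omega_R^-=K^-dA$, where $K^-=\max\{-K,0\}$. The following area bound is classical (cf.\ \cite{Shi99}).

\begin{lem}\label{lem_area}
Every ball of radius $r$ in $R$ has area at most $\bigl(\pi+\tfrac12\omega_R^-(R)\bigr)r^2$.
\end{lem}
\begin{proof}
In polar coordinates around the center, the area element is $j(t,\vartheta)\,dt\,d\vartheta$ up to the cut time $c(\vartheta)$. Here $j_{tt}=-Kj$, $j(0,\vartheta)=0$ and $j_t(0,\vartheta)=1$. Thus $j\le(1+k(\vartheta))t$ with $k(\vartheta)=\int_0^{c(\vartheta)}K^-j\,dt$. Now integrate, using $\int k\,d\vartheta=\omega_R^-(R)$.
\end{proof}

\subsection{Approximations}
Let $\varepsilon(R)$ be the infimum of the diameters of the non-contractible loops in $R$, so that $\varepsilon(R)=\infty$ for a sphere. The constants $C,\varepsilon>0$ are fixed from now on.

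\begin{defi}
An \emph{approximation of type $\Sigma$} of a compact metric space $X$ consists of Riemannian 2-manifolds $R_n$ homeomorphic to the closed surface $\Sigma$ and Borel maps $\varphi_n\colon R_n\to X$ such that:
\begin{itemize}
\item[1)] $\sup_{x,y}|d(\varphi_n(x),\varphi_n(y))-d_{R_n}(x,y)|\to0$, and $\varphi_n(R_n)\to X$ in the Hausdorff distance.
\item[2)] $\limsup\omega^-_{R_n}(R_n)\le C$ and $\liminf\varepsilon(R_n)\ge\varepsilon$.
\item[3)] The push-forwards of $\omega_{R_n}$ and $|\omega_{R_n}|$ under $\varphi_n$ converge weakly to measures $\omega$ and $\mu$.
\end{itemize}
We call $\omega$ the \emph{curvature} of the approximation.
\end{defi}

By Gauss-Bonnet, $|\omega_R|(R)=2\pi\chi(R)+2\omega_R^-(R)$. So if 1) and 2) hold, then 3) holds for a subsequence. A space with an approximation is a length space \cite[Theorem 7.5.1]{BBI01}, and
\begin{equation}\label{eq_basic}
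\omega(X)=2\pi\chi(\Sigma),\qquad|\omega|\le\mu,\qquad\diam X\ge\varepsilon\ \text{ if }\Sigma\not\cong\Sph.
\end{equation}
The areas of the $R_n$ are bounded by Lemma \ref{lem_area}.

Moving the values of $\varphi_n$ by $o(1)$ changes nothing. When approximating a closed subset $Y\subset X$, we may therefore use maps into $X$ whose images converge to $Y$.

We note two consequences of 1). If $E_n\subset R_n$ are connected, then every Hausdorff limit of the sets $\varphi_n(E_n)$ is connected. The second consequence is the following lemma.

\begin{lem}\label{lem_wedge}
Suppose that a simple closed curve $J_n$ divides $R_n$ into two compact subsurfaces $W_n^1,W_n^2$, where $\diam J_n\to0$ and $\liminf\diam W_n^i>0$. Then, along a subsequence, $\varphi_n(J_n)\to\{p\}$ and $\varphi_n(W_n^i)\to X_i$ with $X=X_1\vee_pX_2$.
\end{lem}
\begin{proof}
Pass to a subsequence for which the three Hausdorff limits exist. Clearly $X=X_1\cup X_2$ and $p\in X_i\ne\{p\}$. If $x\in X_1\cap X_2$, choose $x_n^i\in W_n^i$ with $\varphi_n(x_n^i)\to x$. A shortest path from $x_n^1$ to $x_n^2$ has length $o(1)$ and meets $J_n$. Hence $x=p$.
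\end{proof}

\section{Splitting an approximation at a cut point}\label{sec_cut}
In this section $X$ has an approximation of type $\Sigma$ with measures $\omega,\mu$, and $p$ separates $a$ from $b$ in $X$. We choose $p_n,a_n,b_n\in R_n$ whose images under $\varphi_n$ converge to $p,a,b$. Geodesic curvature is denoted by $\kappa$.

\begin{lem}\label{lem_loop}
For large $n$ there is a smooth simple closed curve $J_n\subset R_n$ that bounds a disc and separates $a_n$ from $b_n$, such that
\[
\varphi_n(J_n)\to\{p\},\qquad\len(J_n)\to0,\qquad\int_{J_n}|\kappa|\,ds\to0.
\]
\end{lem}
\begin{proof}
Fix a path from $a_n$ to $b_n$. Call a loop in $R_n\setminus\{a_n,b_n\}$ \emph{odd} if its intersection number mod 2 with this path is 1. This number is additive under concatenation and invariant under homotopies in $R_n\setminus\{a_n,b_n\}$.

\emph{A short odd loop.} There are $t_n\to0$ such that, for large $n$, every path from $a_n$ to $b_n$ meets $B_{t_n}(p_n)$. Otherwise a Hausdorff limit of such paths would be a connected subset of $X\setminus\{p\}$ containing $a$ and $b$.

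Take a smooth function $\rho$ on $R_n$ with $|\nabla\rho|\le2$ and $|\rho-d(p_n,\cdot)|<t_n$. Its level sets with values in $(2t_n,3t_n)$ lie in $B_{4t_n}(p_n)$. By Lemma \ref{lem_area}, the coarea formula and Sard's theorem, there is a regular value $t$ in this interval whose level set has length $O(t_n)$. The component of $\{\rho>t\}$ containing $a_n$ does not contain $b_n$. Hence one of its boundary circles is odd.

\emph{Minimization.} Put $\lambda=\sqrt{t_n}<1$. Among all odd loops $\gamma$ we minimize
\[
F(\gamma)=\len(\gamma)+\lambda\,d(p_n,\gamma(0)).
\]
The infimum is $O(t_n)$. Loops with $F=O(t_n)$ stay within distance $O(\sqrt{t_n})$ of $p_n$, and hence away from $a_n$ and $b_n$. So the Arzel\`a-Ascoli theorem gives a minimizer $\gamma\colon[0,L]\to R_n$, which we parametrize by arc length. It is non-constant, and it is a geodesic except possibly at its base point.

The loop $\gamma$ is simple. Indeed, suppose $\gamma(s)=\gamma(s')$ with $0<s'-s<L$. Then either $\gamma|_{[s,s']}$ or the complementary loop is odd. The complementary loop is shorter than $\gamma$ and has the same base point. Passing to $\gamma|_{[s,s']}$ saves the length $s+L-s'>0$ and raises the penalty by at most $\lambda s$. In both cases $F$ decreases, which is impossible.

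Let $v=\dot\gamma(0)$ and $w=-\dot\gamma(L)$. By the first variation formula, moving the base point a distance $h$ in the direction of $v+w$ shortens the loop by $h|v+w|+o(h)$. The penalty grows by at most $\lambda h$. Thus $|v+w|\le\lambda$, so the exterior angle of $\gamma$ at its base point tends to zero.

Rounding this corner gives a smooth, simple, odd curve $J_n$ with the three stated limits. For large $n$ it is contractible, so it bounds a disc \cite[Theorem 1.7]{Eps66}. Being odd, it has $a_n$ and $b_n$ on different sides.
\end{proof}

\begin{prop}\label{prop_cut}
There is a decomposition $X=X_1\vee_pX_2$ with $a\in X_1$ and $b\in X_2$, together with approximations of $X_1$ and $X_2$, such that:
\begin{itemize}
\item[1)] One approximation has type $\Sph$ and the other has type $\Sigma$.
\item[2)] Their curvatures $\omega_i$ satisfy $\omega_i=\omega$ on $X_i\setminus\{p\}$.
\item[3)] If the approximation of $X_i$ has type $\Sph$, then $|\omega(X_i\setminus\{p\})-2\pi|\le\mu(\{p\})$. In particular, $\mu(X_i)\ge2\pi$.
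\end{itemize}
\end{prop}
\begin{proof}
Let $J_n$ be given by Lemma \ref{lem_loop}, let $\ell_n$ be its length, and let $W_n^1\ni a_n$ and $W_n^2\ni b_n$ be its two sides. Lemma \ref{lem_wedge} gives the decomposition of $X$. After passing to a subsequence, the index of a side that is a disc does not depend on $n$.

\emph{The caps.} In Fermi coordinates along $J_n$, with $t\le0$ on $W_n^i$, the metric is $dt^2+G(s,t)^2ds^2$. Here $G(s,0)=1$, $|G_t(s,0)|=|\kappa(s)|$ and $K\,dA=-G_{tt}\,ds\,dt$. Fix a smooth function $\psi\colon[0,1]\to[0,1]$ equal to 1 near 0 and to 0 near 1. Attach to $W_n^i$ the collar $0\le t\le\eta$, with $G$ replaced by
\[
1+\psi(t/\eta)(G-1).
\]
The total absolute curvature of this collar is at most
\[
(2\max|\psi'|+\max|\psi''|)\int_{J_n}|\kappa|\,ds+O(\eta)
\]
as $\eta\to0$ with $n$ fixed. So it tends to zero for a suitable choice $\eta=\eta_n\to0$.

The collar ends in a flat cylinder of circumference $\ell_n$. Close it with a rescaled copy of a fixed disc that has $K\ge0$ and is cylindrical near its boundary. We obtain a smooth closed surface $R_n^i$. The attached cap has diameter $o(1)$, total curvature $2\pi+o(1)$ and $\int K^-dA=o(1)$. One of the surfaces $R_n^1,R_n^2$ is a sphere and the other is homeomorphic to $\Sigma$.

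\emph{The approximations.} Define $\varphi_n^i$ to be $\varphi_n$ on $W_n^i$ and $p$ on the rest of $R_n^i$. The part of a path between its first and last visit to $J_n$ can be replaced by an arc of $J_n$. Hence distances between points of $W_n^i$, measured in $R_n$ and in $R_n^i$, differ by at most $\ell_n$. So the distortion of $\varphi_n^i$ tends to zero, and its image tends to $X_i$. Also $\omega^-_{R_n^i}(R_n^i)\le\omega^-_{R_n}(R_n)+o(1)$.

It remains to bound $\varepsilon(R_n^i)$ when $R_n^i$ is not a sphere. In that case the other side of $J_n$ is a disc, so a loop in $W_n^i$ is contractible in $R_n^i$ exactly when it is contractible in $R_n$. Let $\gamma$ be a non-contractible loop in $R_n^i$, perturbed to be transverse to $J_n$. If it meets $J_n$, cut it at the crossings and close up the pieces along $J_n$. One of the resulting loops is non-contractible and therefore lies in $W_n^i$. Its diameter exceeds that of $\gamma$ by at most $\ell_n$. Thus $\varepsilon(R_n^i)\ge\varepsilon(R_n)-2\ell_n$. A subsequence now gives approximations satisfying 1).

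\emph{The measures.} The push-forward of $\omega_{R_n^i}$ equals
\[
(\varphi_n)_*\bigl(\omega_{R_n}|_{W_n^i}\bigr)+(2\pi+o(1))\,\delta_p.
\]
A continuous function with compact support in the open set $X_i\setminus\{p\}$ vanishes on the image of the other side for large $n$. This gives 2). The same formula gives $|\omega_i-2\pi\delta_p|\le\mu$. For type $\Sph$ we have $\omega(X_i\setminus\{p\})=4\pi-\omega_i(\{p\})$, and 3) follows.
\end{proof}

\section{Limits without cut points}\label{sec_uni}
This section proves the following statement.

\begin{prop}\label{prop_uni}
Let $X$ have an approximation of type $\Sigma$ with curvature $\omega$. If $X$ has more than one point and no cut point, then $X$ is a surface with bounded curvature, $X\cong\Sigma$ and $\omega_X=\omega$.
\end{prop}

By the uniformization theorem there are conformal diffeomorphisms $f_n\colon(\Sigma,h_n)\to R_n$, where $h_n$ has constant curvature $1$, $0$ or $-1$, and has area 1 in the flat case. We write the pulled-back metric as $e^{2u_n}h_n$ and the distance of $h_n$ as $d_n$.

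\begin{lem}\label{lem_conv}
After passing to a subsequence, $f_n$ and $h_n$ can be chosen so that $h_n$ converges smoothly to a Riemannian metric and $\varphi_n\circ f_n$ converges uniformly to a continuous surjection $g\colon\Sigma\to X$.
\end{lem}
\begin{proof}
If $\chi(\Sigma)>0$, we take a fixed round metric. Let $\chi(\Sigma)\le0$, and suppose that the injectivity radius of $h_n$ tends to zero along a subsequence. Then $(\Sigma,h_n)$, or its orientable double cover, contains an essential annulus conformal to $\mathbb{R}/\mathbb{Z}\times(0,M_n)$ with $M_n\to\infty$. This is the collar lemma \cite[Theorem 4.1.1]{Bus92}; for a flat torus, cut along a shortest closed geodesic. Every circle $\mathbb{R}/\mathbb{Z}\times\{t\}$ maps to a non-contractible loop in $R_n$, whose length is at least $\varepsilon(R_n)$. The Cauchy-Schwarz inequality gives
\[
M_n\,\varepsilon(R_n)^2\le2\area(R_n),
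\]
a contradiction. Metrics of fixed constant curvature and area, with injectivity radius bounded below, subconverge smoothly up to diffeomorphisms (\cite{Mum71}, \cite[Chapter 11]{Pet16}). This proves the first claim.

If $\Sigma\cong\Sph$, compose $f_n$ with M\"obius transformations so that $\varphi_n\circ f_n$ converges at three fixed points to three distinct points of $X$. A small ball misses two of these three points. For any other $\Sigma$, the complement of a small ball contains a non-contractible loop. In both cases the complements of small balls have $f_n$-images whose diameters are bounded below, uniformly for large $n$.

We claim that $\diam f_n(B_n)\to0$ for all $d_n$-balls $B_n=B_{r_n}(x_n)$ with $r_n\to0$. Let $L_n(r)$ be the length of $f_n(\partial B_r(x_n))$. Small circles of radius $r$ have $h_n$-length at most $7r$, so Cauchy-Schwarz gives
\[
\int_{r_n}^{\sqrt{r_n}}\frac{L_n(r)^2}{r}\,dr\le7\area(R_n).
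\]
Hence $L_n(r_n')\to0$ for some $r_n'\in(r_n,\sqrt{r_n})$. If the claim failed, then along a subsequence both sides of the curve $f_n(\partial B_{r_n'}(x_n))$ would have diameter bounded below. By Lemma \ref{lem_wedge}, $X$ would have a cut point.

Thus the maps $\varphi_n\circ f_n$ are equicontinuous up to errors that tend to zero. The Arzel\`a-Ascoli argument gives a continuous uniform limit $g$ of a subsequence. Its image is compact and dense in $X$, so $g$ is onto.
\end{proof}

In particular,
\begin{equation}\label{eq_uniform}
d_{R_n}(f_n(x),f_n(y))\to d(g(x),g(y))\quad\text{uniformly on }\Sigma\times\Sigma.
\end{equation}

\begin{lem}\label{lem_inj}
The map $g$ is injective.
\end{lem}
\begin{proof}
The measures $\nu_n=-\Delta_{h_n}u_n\,dA_{h_n}=f_n^*\omega_{R_n}-\omega_{h_n}$ have bounded total variation. The Green function of $h_n$ satisfies
\[
|G_n(z,y)|\le A\log\bigl(A/d_n(z,y)\bigr)
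\]
for some constant $A$ \cite[Theorem 4.13]{Aub98}. This constant can be chosen independently of $n$. Indeed, subtracting a cut-off of $-\frac1{2\pi}\log d_n(z,\cdot)$ from $G_n(z,\cdot)$ leaves a function with bounded Laplacian and bounded mean, and elliptic estimates are uniform because $h_n$ converges. If $c_n$ is the mean value of $u_n$, Green's formula gives
\begin{equation}\label{eq_green}
|u_n(z)-c_n|\le A\int_\Sigma\log\frac{A}{d_n(z,y)}\,d|\nu_n|(y).
\end{equation}

We first show that $c_n$ is bounded below. By \eqref{eq_green}, $u_n-c_n$ is bounded in $L^1$. If $c_n\to-\infty$ along a subsequence, then $e^{u_n}\to0$ in measure. The area bound says that $e^{u_n}$ is bounded in $L^2$, so $e^{u_n}\to0$ in $L^1$. For fixed $x$, the gradient of $d_{R_n}(f_n(x),f_n(\cdot))$ has norm at most $e^{u_n}$. By \eqref{eq_uniform}, the function $d(g(x),g(\cdot))$ then has weak gradient zero, so it vanishes. This is impossible, since $g$ is onto and $X$ is not a point.

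Now let $x\ne x'$. Choose $\delta>0$ smaller than $d_n(x,x')$ and than the injectivity radius of $h_n$, for all $n$. For $0<r<\delta$ let $m_n(r)$ be the minimum of $u_n$ on the circle $\{d_n(x,\cdot)=r\}$. A point $z$ of this circle satisfies $d_n(z,y)\ge|r-d_n(x,y)|$. Since the logarithm is locally integrable, \eqref{eq_green} and Fubini's theorem give
\[
\int_0^\delta m_n(r)\,dr\ge\delta c_n-A\int_\Sigma\int_0^\delta\log\frac{A}{|r-d_n(x,y)|}\,dr\,d|\nu_n|(y)\ge-A',
\]
with $A'$ independent of $n$. Every path from $x$ to $x'$ crosses all these circles. By Jensen's inequality,
\[
d_{R_n}(f_n(x),f_n(x'))\ge\int_0^\delta e^{m_n(r)}\,dr\ge\delta e^{-A'/\delta}.
\]
Hence $g(x)\ne g(x')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_uni}]
By the two lemmas, $g$ is a homeomorphism. By \eqref{eq_uniform} and Theorem \ref{trm_alex}, $X$ is a surface with bounded curvature and $g_*f_n^*\omega_{R_n}\to\omega_X$ weakly. Since $\varphi_n\circ f_n\to g$ uniformly and the total variations are bounded, $(\varphi_n)_*\omega_{R_n}$ has the same limit.
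\end{proof}

\section{Structure of the limit spaces}\label{sec_main}
Let $X$ have more than one point and an approximation of type $\Sigma$ with measures $\omega,\mu$. The results of this section hold for every such space, so we may also apply them to subsets of $X$ that have approximations.

We call a closed set $Y\subset X$ \emph{admissible} if it has an approximation of type $\Sigma$ or $\Sph$ whose curvature agrees with $\omega$ on the interior of $Y$ in $X$. The space $X$ itself is admissible of type $\Sigma$.

\begin{lem}\label{lem_min}
Admissible sets have the following properties.
\begin{itemize}
\item[1)] If $Y$ is admissible and $p$ separates $a$ from $b$ in $Y$, then $Y=Y_1\vee_pY_2$ with admissible sets $Y_1\ni a$ and $Y_2\ni b$. One of them has the same type as $Y$.
\item[2)] Among the admissible sets containing a given subset of $X$ there is a minimal one. The same holds among the admissible sets of type $\Sigma$.
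\end{itemize}
\end{lem}
\begin{proof}
1) Apply Proposition \ref{prop_cut} to $Y$. The sets $Y_1,Y_2$ are connected and different from $\{p\}$, so $p$ is an interior point of neither. Hence both are admissible.

2) We use Zorn's lemma. The intersection $Y$ of a chain of admissible sets is already the intersection of a decreasing sequence $Y_k$ from the chain, since $X$ is second countable. We may assume that all $Y_k$ have the same type. They converge to $Y$ in the Hausdorff distance.

Choose one surface from the approximation of each $Y_k$, with sufficiently large index. A subsequence of this diagonal sequence is an approximation of $Y$ whose curvature is a weak limit of the curvatures for the $Y_k$. All of those agree with $\omega$ on the interior of $Y$. So $Y$ is admissible of the same type.
\end{proof}

\subsection{The maximal cyclic subsets}
\begin{prop}\label{prop_cyc}
The maximal cyclic subsets of $X$ have the following properties.
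\begin{itemize}
\item[1)] Each of them is a surface with bounded curvature, homeomorphic to $\Sigma$ or $\Sph$.
\item[2)] If $\Sigma\not\cong\Sph$, exactly one of them is homeomorphic to $\Sigma$. We denote it by $T_0$.
\item[3)] For each such subset $T$, the set $T\cap\Cut_X$ is finite, and $\omega_T=\omega$ on $T\setminus\Cut_X$.
\end{itemize}
\end{prop}
\begin{proof}
1) Let $T$ be maximal cyclic, and let $Y$ be a minimal admissible set containing it. If $Y$ had a cut point, $T$ would lie in one of the two smaller admissible sets from Lemma \ref{lem_min}. So Proposition \ref{prop_uni} applies to $Y$. In particular, $Y$ is a closed surface and hence cyclicly connected. Therefore $Y=T$. This proves 1), and it shows that $\omega_T=\omega$ on the interior of $T$ in $X$.

It also follows that every closed surface embedded in $X$ is maximal cyclic. It lies in some maximal cyclic subset, and equals it by invariance of domain.

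2) Let $Y$ be minimal among the admissible sets of type $\Sigma$. It is not a point by \eqref{eq_basic}, and it has no cut point by Lemma \ref{lem_min}. So $Y\cong\Sigma$ by Proposition \ref{prop_uni}, and $Y$ is maximal cyclic.

Given two distinct maximal cyclic subsets, apply Proposition \ref{prop_cut} at a point separating them. One of the two then lies in a space with an approximation of type $\Sph$, and it is a sphere by 1). This proves uniqueness.

Applying 1) and the existence statement to subsets of $X$, we obtain the following for $\Sigma\not\cong\Sph$:
\begin{equation}\label{eq_type}
\text{An approximation of $Y\subset X$ of type $\Sigma$ or $\Sph$ has type $\Sigma$ if and only if $T_0\subset Y$.}
\end{equation}

3) Let $p\in T\cap\Cut_X$. The connected set $T\setminus\{p\}$ misses some component of $X\setminus\{p\}$. So Proposition \ref{prop_cut} gives $X=X_p'\vee_pX_p$ with $T\subset X_p'$.

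If $q$ is another point of $T\cap\Cut_X$, then $X_q$ is connected, avoids $p$ and contains $q\in X_p'$. Thus $X_p\cap X_q=\emptyset$. By \eqref{eq_type}, all but at most one of the sets $X_p$ have type $\Sph$, and then $\mu(X_p)\ge2\pi$. Since $\mu$ is finite, so is $T\cap\Cut_X$.

By Theorem \ref{trm_why}, every path from $X\setminus T$ to $T$ passes through this finite set. As $X$ is a length space, $T\setminus\Cut_X$ lies in the interior of $T$, where $\omega_T=\omega$.
\end{proof}

\subsection{Curvature at a point}
\begin{prop}\label{prop_atom}
Every $p\in X$ has finite index, and
\[
\omega(\{p\})=2\pi\bigl(2-\ind_X(p)\bigr)-\sum_{T\ni p}\theta_T(p).
\]
\end{prop}
\begin{proof}
We go through the three cases of Theorem \ref{trm_why}.

\emph{The point $p$ lies in some $T$ and is not a cut point.} Then $T$ is unique, and Proposition \ref{prop_cyc} gives $\omega(\{p\})=2\pi-\theta_T(p)$.

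\emph{The point $p$ is an endpoint.} We have to show $\omega(\{p\})=2\pi$. Let $r<\varepsilon/2$ be small, and choose $b$ outside the open ball $B_r(p)$. The set $X\setminus\{p\}$ is path connected. By compactness there is $\delta<r$ such that $X\setminus B_r(p)$ lies in a single component of $X\setminus\bar B_\delta(p)$.

Take an open neighborhood of $p$ in $B_\delta(p)$ with a single boundary point $q$. Then $q$ separates $p$ from $b$, and Proposition \ref{prop_cut} gives $X=X_1\vee_qX_2$ with $p\in X_1$. The component just mentioned lies in $X_2\setminus\{q\}$, so $X_1\subset B_r(p)$. By \eqref{eq_basic}, $X_1$ has type $\Sph$. Part 3) of Proposition \ref{prop_cut} yields
\[
|\omega(\{p\})-2\pi|\le\mu(\{q\})+\mu(X_1\setminus\{p,q\})\le\mu(B_r(p)\setminus\{p\}).
\]
The right-hand side tends to zero with $r$.

\emph{The point $p$ is a cut point.} Let $U$ be a component of $X\setminus\{p\}$. It is open, and its closure $\bar U=U\cup\{p\}$ is admissible. To see this, take a minimal admissible set $Y\supset\bar U$. If $Y\ne\bar U$, then $p$ separates $U$ from a point of $Y$, and Lemma \ref{lem_min} gives a smaller admissible set containing $\bar U$.

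Let $\Sigma_U$ and $\omega_U$ be the type and the curvature of the corresponding approximation of $\bar U$. The maximal cyclic subsets of $\bar U$ are those of $X$ that lie in $\bar U$. Since $p$ is not a cut point of $\bar U$, the first two cases apply to this space and give
\[
\omega_U(\{p\})=2\pi-\theta_U,\qquad\text{where }\theta_U=\sum_{p\in T\subset\bar U}\theta_T(p)\ge0.
\]
As $\omega_U=\omega$ on $U$, it follows from \eqref{eq_basic} that
\[
\omega(U)=2\pi\chi(\Sigma_U)-\omega_U(\{p\})=2\pi+\theta_U+2\pi\bigl(\chi(\Sigma_U)-2\bigr).
\]
Every maximal cyclic subset lies in exactly one $\bar U$. If $\Sigma\not\cong\Sph$, then \eqref{eq_type} shows that exactly one $\Sigma_U$ is $\Sigma$ and that the others are spheres. If $\Sigma\cong\Sph$, all of them are spheres. So $\omega(U)\ge2\pi$ with at most one exception, and there are finitely many components. Summing over them gives
\[
2\pi\chi(\Sigma)-\omega(\{p\})=2\pi\ind_X(p)+\sum_{T\ni p}\theta_T(p)+2\pi\bigl(\chi(\Sigma)-2\bigr),
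\]
which is the claim.
\end{proof}

Propositions \ref{prop_cyc} and \ref{prop_atom} together prove \eqref{eq_identity}.

\begin{proof}[Proof of Theorems \ref{trm_top} and \ref{trm_main}]
A subsequence of the given sequence, equipped with Borel almost isometries to $X$, is an approximation of type $S$ with $\mu(X)\le C$. If $X$ is a point, then $S\cong\Sph$ by \eqref{eq_basic}, and all assertions are trivial.

Otherwise, Proposition \ref{prop_cyc} gives part 2) of Theorem \ref{trm_main}. It also gives parts 1) and 2) of Theorem \ref{trm_top} and the first half of its part 3).

By Proposition \ref{prop_atom} and $\theta_T\ge0$, we have $|\omega(\{p\})|=2\pi$ at an endpoint, and
\[
|\omega(\{p\})|=2\pi\bigl(\ind_X(p)-2\bigr)+\sum_{T\ni p}\theta_T(p)
\]
at a cut point. The Borel sets $T\setminus\Cut_X$ and the singletons in $\Sing_X$ are pairwise disjoint. Hence the left-hand side in part 3) of Theorem \ref{trm_main} equals
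\[
\sum_T|\omega|(T\setminus\Cut_X)+\sum_{p\in\Sing_X}|\omega|(\{p\})\le|\omega|(X)\le\mu(X)\le C.
\]
This proves the inequality, which contains part 4) of Theorem \ref{trm_top}.

Finally, let $T$ contain $m\ge3$ cut points of $X$. From $\omega_T(T)=2\pi\chi(T)$ we get
\[
|\omega_T|(T\setminus\Cut_X)+\sum_{p\in T\cap\Cut_X}\theta_T(p)\ge2\pi\bigl(m-\chi(T)\bigr)\ge2\pi.
\]
By the inequality just proved, there are at most $C/2\pi$ such sets $T$. This completes part 3) of Theorem \ref{trm_top}, and with it part 1) of Theorem \ref{trm_main}.
\end{proof}

\end{document}
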